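\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}

\title{Congruences for the HOMFLY-PT polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which two-variable polynomials are congruent, modulo every ideal of finite index, to HOMFLY-PT polynomials of knots of unknotting number at most one. For arbitrary knots we prove a local-global principle: besides the four classical constraints, the only obstructions lie at two explicit maximal ideals. Both of these ideals do carry further obstructions.
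\end{abstract}

\maketitle

\section{Introduction}

The HOMFLY-PT polynomial~\cite{HOMFLY,PT} has several constructions in representation theory. Queffelec and Sartori~\cite{QS} obtain it from a doubled Schur algebra. Naisse and Vaz~\cite{NV} read it as the scalar by which a closed braid acts on a parabolic Verma module, and they lift that scalar to the triply graded homology of Khovanov and Rozansky~\cite{KR}. None of these constructions says which polynomials occur. Jones asked this question for his one-variable polynomial in~\cite{Jones}.

\smallskip

Four constraints have been known since the 1980s. The polynomial of a knot equals $1$ along a certain curve~\cite{LM2}, and at three special points its value is determined, up to sign at one of them, by the Arf invariant and by the homology of the double and triple branched covers~\cite{LM1,Mu}. Realization theorems are known for parts of the polynomial. Kondo~\cite{Ko} and Sakai~\cite{Sa} realized every Alexander polynomial by a knot of unknotting number one, and Kawauchi~\cite{Ka} characterized the coefficient polynomials. Eliahou and Fromentin~\cite{EF} studied the Jones polynomial modulo integers and found non-trivial knots on which it is trivial modulo any power of $2$.

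\smallskip

In this paper we consider the whole two-variable polynomial modulo ideals of finite index. This takes into account its values at all points over finite fields, together with all of its Taylor coefficients there, and all possible relations between finitely many such data.

\subsubsection*{Summary of the paper and description of the main results}

In the variables $x=v^2$ and $y=z^2$, the polynomial $P(K)$ of a knot lies in $R=\bZ[x^{\pm1},y]$. Put
\[
D=y-\frac{(x-1)^2}{x},\qquad \omega=e^{2\pi i/3}.
\]
We call $f\in R$ \emph{admissible} if it satisfies the four classical constraints:
\begin{equation}\label{eq:adm}
f\equiv 1 \bmod D,\quad f(-1,-2)=\pm1,\quad f(-1,-1)=(-2)^{d_2},\quad f(\omega,-1)=\pm(\sqrt{-3})^{d_3},
\end{equation}
for some integers $d_2=d_2(f)\geq0$ and $d_3=d_3(f)\geq 0$. For knots of unknotting number at most one our answer is complete.

\begin{thma}[Theorem~\ref{thm:A}]
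For $f\in R$ the following are equivalent:
\begin{enumerate}
\item for every ideal $\fa\subset R$ of finite index there is a knot $K$ of unknotting number at most one with $P(K)\equiv f \bmod \fa$;
\item $f$ is admissible, $d_2(f)\leq1$ and $d_3(f)\leq 1$.
\end{enumerate}
\end{thma}

For arbitrary knots two maximal ideals play a special role, namely
\[
\fm_2=(2,\,x+1,\,y+1)\qquad\text{and}\qquad \fm_3=(3,\,x-1,\,y+1).
\]
We say that $f$ is \emph{realizable modulo $\fa$} if $f\equiv P(K)\bmod\fa$ for some knot $K$.

\begin{thmb}[Theorem~\ref{thm:B}, Proposition~\ref{prop:example}]
An element $f\in R$ is realizable modulo every ideal of finite index if and only if it is admissible and realizable modulo all powers of $\fm_2$ and all powers of $\fm_3$. For admissible $f$, the condition at $\fm_i$ is automatic when $d_i(f)\leq 1$, and it can fail when $d_i(f)=2$. Every admissible $f$ is realizable modulo every ideal of finite index that is contained in neither $\fm_2$ nor $\fm_3$.
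\end{thmb}

To a two-string tangle with unknotted closure we attach a \emph{weight} in $R$. Inserting such a tangle in a knot interpolates affinely between the polynomials of two knots that differ by a crossing change. In Section~\ref{sec:tangles} we show that three pretzel surfaces define operations on tangles which multiply weights by
\[
1-x^{-1}(1+y),\qquad 1-x(1+y),\qquad 1-x(1+x)y .
\]
In Section~\ref{sec:weights} we show that, in any finite quotient of $R$, these operations and twisting produce every weight allowed by the three special points. The two theorems are deduced in Section~\ref{sec:real}.

\smallskip

These results fall short of solving the realization problem in two respects. We obtain congruences and not equalities. Also, we do not describe the local condition at $\fm_i$ when $d_i\geq2$.

\section{The HOMFLY-PT polynomial and its classical constraints}

\subsection{Conventions}

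The polynomial $P$ of oriented links is defined by
\[
v^{-1}P(L_+)-vP(L_-)=zP(L_0),\qquad P(\text{unknot})=1 .
\]
Up to the value of the unknot and a change of variables, it is the scalar of~\cite[Theorem A]{NV}. It is multiplicative under connected sum, and taking the mirror image replaces $(v,z)$ by $(v^{-1},-z)$. The two-component unlink has polynomial $\delta=(v^{-1}-v)/z$. We will often use
\begin{equation}\label{eq:ids}
vz\,\delta=1-x,\qquad y(1-\delta^2)=D .
\end{equation}
For $n\in\bZ$ we write $[n]=(x^n-1)/(x-1)$.

\subsection{Special values}

Let $\Sigma_r(K)$ be the $r$-fold cyclic branched cover of a knot $K$. We use the following results.
\begin{itemize}
\item $P(K)\in R$ and $P(K)\equiv1\bmod D$ \cite{LM2}.
\item $P(K)(-1,-2)=(-1)^{\operatorname{Arf}(K)}$ \cite{Mu,LM1}.
\item $P(K)(-1,-1)=(-2)^{d_2}$, where $2d_2=\dim H_1(\Sigma_3(K);\bF_2)$ \cite{LM1}.
\item $P(K)(\omega,-1)=\pm(\sqrt{-3})^{d_3}$, where $d_3=\dim H_1(\Sigma_2(K);\bF_3)$ \cite{LM1}.
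\item If $K$ has unknotting number $u$, then $H_1(\Sigma_r(K);\bZ)$ can be generated by $(r-1)u$ elements \cite{We}. In particular $d_2\leq u$ and $d_3\leq u$.
\end{itemize}
Thus $P(K)$ is admissible. The evaluations at the three special points have as kernels the prime ideals
\[
\fp_1=(x+1,\,y+2),\qquad \fp_2=(x+1,\,y+1),\qquad \fp_3=(x^2+x+1,\,y+1).
\]
These ideals are pairwise comaximal, and $D$ takes the values $2$, $3$, $2$ at the three points. Note that $\fp_i\subset\fm_i$ for $i=2,3$. The image of $\fm_2$ in $R/\fp_2=\bZ$ is $(2)$, and the image of $\fm_3$ in $R/\fp_3=\bZ[\omega]$ is $(\sqrt{-3})$.

\begin{lem}\label{lem:nec}
\leavevmode
\begin{enumerate}
\item If $f$ is realizable modulo every ideal of finite index, then $f$ is admissible.
\item Let $i\in\{2,3\}$. If $f$ and $g$ are admissible and $f\equiv g\bmod\fm_i^k$ for some $k>d_i(f)$, then $f\equiv g \bmod\fp_i$.
\end{enumerate}
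\end{lem}

\begin{proof}
(1) The ring $R/(D)\cong\bZ[x^{\pm1}]$ is residually finite, so $f\equiv1\bmod D$. The integer $f(-1,-2)$ is congruent to $\pm1$ modulo every positive integer, so it is $\pm1$.

The integer $a=f(-1,-1)$ is congruent to a power of $-2$ modulo every positive integer. Reduction modulo $3$ shows that $a\neq0$. Let $d$ be its $2$-adic valuation. The only power of $-2$ that can be congruent to $a$ modulo $2^{d+1}n$ is $(-2)^d$. As $n$ is arbitrary, $a=(-2)^d$. The same argument applies to $f(\omega,-1)$, which is non-zero modulo $2$, with the $\sqrt{-3}$-adic valuation.

(2) The values of $f$ and $g$ at $\fp_i$ have the same valuation, so $d_i(f)=d_i(g)$. For $i=3$ the signs also agree, since $\sqrt{-3}$ does not divide $2$.
\end{proof}

\section{Tangles and their weights}\label{sec:tangles}

\subsection{Weights}

All our tangles are oriented and have four endpoints, which are alternately incoming and outgoing around the boundary. There are two crossingless ones without closed components: the tangle $\un$ made of two vertical arcs, and the tangle $e$ made of a cup and a cap. Modulo the skein relation, over $\bQ(v,z)$, every tangle can be written as $\tau=\alpha\un+\beta e$.

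Let $\widehat\tau$ be the link obtained by joining the two top endpoints and joining the two bottom endpoints. Let $\widecheck{\tau}$ be the other crossingless closure. Then
\[
P(\widehat\tau)=\alpha+\beta\delta,\qquad P(\widecheck{\tau})=\alpha\delta+\beta .
\]

\begin{defn}
A tangle $\tau=\alpha\un+\beta e$ is \emph{unknotted} if $\widehat\tau$ is the unknot. Its \emph{weight} is then $t=\beta/(vz)$. We denote by $\cT$ the set of elements of $R$ that are weights of unknotted tangles.
\end{defn}

An unknotted tangle has no closed components and connects its endpoints as $\un$ does. By~\eqref{eq:ids} it satisfies
\begin{equation}\label{eq:weight}
\alpha=1-\beta\delta=1+(x-1)t,\qquad P(\widecheck{\tau})=\delta+vz(1-\delta^2)\,t .
\end{equation}
Let $\sigma$ be the full twist with positive crossings on the two antiparallel strands of $\un$. The skein relation gives $\sigma=x\un+vz\,e$ and $\sigma^{-1}=x^{-1}\un-x^{-1}vz\,e$. So $\sigma^{\pm1}$ has weight $[\pm1]$, and an unknotted tangle of weight $t$ satisfies
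\begin{equation}\label{eq:affine}
\tau=(1-t)\,\un+t\,\sigma .
\end{equation}

\begin{lem}\label{lem:stack}
The set $\cT$ contains $[n]$ for all $n\in\bZ$, and it is closed under the operation
\[
t\circ s=t+s+(x-1)ts .
\]
In particular $[n]\circ s=[n]+x^ns$ and $[n]\circ[n']=[n+n']$.
\end{lem}

\begin{proof}
Stack two unknotted tangles $\tau$ and $\tau'$ vertically. The closure $\widehat{\tau\tau'}$ is $\widehat\tau\,\#\,\widehat{\tau'}$, so $\tau\tau'$ is unknotted. Since $e^2=\delta e$, the coefficient of $e$ in $\tau\tau'$ is $\alpha\beta'+\beta(\alpha'+\beta'\delta)=\alpha\beta'+\beta$. Now use~\eqref{eq:weight}. The tangle $\sigma^n$ has weight $[n]$.
\end{proof}

A \emph{site} of a knot $K$ is a ball that meets $K$ in a given copy of $\un$. Suppose that we replace $\un$ by unknotted tangles of weights $t_1,\dots,t_r\in R$ in $r$ disjoint sites. The result is a knot, and by~\eqref{eq:affine} its polynomial is
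\begin{equation}\label{eq:multi}
\sum_{S\subset\{1,\dots,r\}}P(K_S)\prod_{j\in S}t_j\prod_{j\notin S}(1-t_j),
\end{equation}
where $K_S$ is the knot obtained by inserting $\sigma$ in the sites indexed by $S$. This is a polynomial in $t_1,\dots,t_r$ with coefficients in $R$. Recall also that every crossing change is the insertion of $\sigma$ or $\sigma^{-1}$ in a site near the crossing.

\subsection{Discs with two bands}

A \emph{two-band surface} is an oriented surface $F=F_0\cup B_1\cup B_2$ in $S^3$, made of a disc $F_0$ and two bands, such that each $F_0\cup B_j$ is an annulus isotopic to a planar annulus. Its \emph{multiplier} is
\[
m(F)=\frac{P(\partial F)-\delta^2}{1-\delta^2}.
\]
A regular neighbourhood of $B_j$ is a site of the unknot $U=\partial F_0$, in which $\un$ consists of the attaching arcs of the band and $e$ consists of its sides. Write $U(\tau_1,\tau_2)$ for the link obtained by inserting $\tau_j$ at $B_j$. Then $U(e,e)=\partial F$. By the condition on the two annuli, $U(\tau,\un)$ and $U(\un,\tau)$ are copies of $\widehat\tau$.

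\begin{lem}\label{lem:twoband}
Let $F$ be a two-band surface.
\begin{enumerate}
\item If $\tau_1$ and $\tau_2$ are unknotted of weights $t_1$ and $t_2$, then
\[
P(U(\tau_1,\tau_2))=1+xD\,m(F)\,t_1t_2 .
\]
\item If $m(F)\in R$, then $m(F)\,\cT\subset\cT$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Expanding both tangles, we find
\[
\alpha_1\alpha_2+\delta(\alpha_1\beta_2+\beta_1\alpha_2)+\beta_1\beta_2P(\partial F)=1+\beta_1\beta_2\bigl(P(\partial F)-\delta^2\bigr).
\]
Here $\beta_1\beta_2=xy\,t_1t_2$, and the formula follows from~\eqref{eq:ids}.

(2) Let $\tau=\alpha\un+\beta e$ be unknotted. Let $\tau'=\alpha'\un+\beta'e$ be the part of $U(\un,\tau)$ outside the first site. We identify the complementary ball with the standard one in such a way that filling the site with $\un$ and with $e$ gives the closures $\widehat{\tau'}$ and $\widecheck{\tau'}$, respectively. Then $\widehat{\tau'}=U(\un,\tau)$ is the unknot, so $\tau'$ is unknotted. Moreover
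\[
\delta+\beta'(1-\delta^2)=P(U(e,\tau))=\alpha\delta+\beta P(\partial F)=\delta+\beta\bigl(P(\partial F)-\delta^2\bigr).
\]
Hence $\beta'=m(F)\beta$.
\end{proof}

A standard torus with a disc removed is a two-band surface whose boundary is the unknot, so its multiplier is $1$. For this surface we put $K_\pm(\tau)=U(\sigma^{\pm1},\tau)$. If $\tau$ is unknotted of weight $t$, then
\begin{equation}\label{eq:Kpm}
P(K_+(\tau))=1+xD\,t,\qquad P(K_-(\tau))=1-D\,t .
\end{equation}
One crossing change turns $K_\pm(\tau)$ into $\widehat\tau$, so these knots have unknotting number at most one. For example, $K_+(\sigma)$ is a trefoil and $K_-(\sigma)$ is the figure-eight knot.

\subsection{Three multipliers}

\begin{prop}\label{prop:mult}
The set $\cT$ is closed under multiplication by each of
\[
b=1-x^{-1}(1+y),\qquad b'=1-x(1+y),\qquad c=1-x(1+x)y .
\]
\end{prop}

\begin{proof}
Join two discs by three vertical bands with $k_1,k_2,k_3$ half twists, where the $k_j$ have the same parity. This is an orientable pretzel surface. We count half twists with the signs of the crossings of its oriented boundary, and we write $P(k_1,k_2,k_3)$ for the polynomial of that boundary. When $k_2=k_3=-k_1$ the surface is a two-band surface, with $F_0$ the union of the two discs and the first band.

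Put $\kappa=vz(1-\delta^2)$, so that $vz\kappa=xD$. By~\eqref{eq:weight}, the boundary of an unknotted annulus with $2n$ half twists has polynomial $H_n=\delta+[n]\kappa$. The skein relation gives
\begin{equation}\label{eq:pretzel}
P(k_1+2,k_2,k_3)=xP(k_1,k_2,k_3)+vzH_{(k_2+k_3)/2},
\end{equation}
and similarly in the other two variables.

The link with parameters $(0,-2,-2)$ is a connected sum of two Hopf links, with polynomial $H_{-1}^2$. Therefore
\begin{align*}
P(2,-2,-2)-\delta^2&=x\bigl(\delta-x^{-1}\kappa\bigr)^2+vz\bigl(\delta-x^{-2}(1+x)\kappa\bigr)-\delta^2\\
&=(1-\delta^2)\bigl((1-x)-2(1-x)+D-x^{-1}(1+x)y\bigr)\\
&=(1-\delta^2)\,b .
\end{align*}
So this surface has multiplier $b$, and its mirror image has multiplier $b'$.

For odd parameters write $P=1+DQ$. Then~\eqref{eq:pretzel} becomes
\[
Q(k_1+2,k_2,k_3)=xQ(k_1,k_2,k_3)+x\,[(k_2+k_3)/2].
\]
The knot with parameters $(-1,1,3)$ is trivial. Hence $0=xQ(-3,1,3)+x[2]$, and then $Q(-3,3,3)=xQ(-3,1,3)=-x(1+x)$. The multiplier of the surface with parameters $(-3,3,3)$ is thus $1+yQ(-3,3,3)=c$. We conclude by Lemma~\ref{lem:twoband}.
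\end{proof}

Since $y=x(1-b)-1$, we have $R=\bZ[x^{\pm1}][b]$ and $b'=1-x^2+x^2b$. It follows that
\begin{equation}\label{eq:q}
\fq:=(b,b')=(b,\,x^2-1),\qquad R/\fq\cong\bZ[x]/(x^2-1),\qquad \fp_1=(b,\,x+1).
\end{equation}
Modulo $1+y$ we have $b\equiv b'\equiv1$ and $c\equiv1+x+x^2$. In particular $\fp_3=(c,\,1+y)$.

\section{Weights modulo an ideal of finite index}\label{sec:weights}

Fix an ideal $\fa\subset R$ of finite index. Put $A=R/\fa$, and let $\cT_A$ be the image of $\cT$ in $A$. The finite ring $A$ is the product of its local factors $A_\fn$, one for each maximal ideal $\fn\supset\fa$. We group them as
\[
A=A_0\times A_1\times A_2\times A_3,
\]
where $A_1$, $A_2$ and $A_3$ collect the factors for which $\fn$ contains $\fq$, $\fp_2$ and $\fp_3$, respectively, and $A_0$ collects the others. The three conditions exclude one another, because $b\equiv1$ modulo $\fp_2$ and modulo $\fp_3$, and because $\fp_2+\fp_3=R$.

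We regard each factor as an ideal of $A$, and we write $\ve_i$ for the identity of $A_i$. Elements supported on different factors satisfy $t\circ s=t+s$.

The aim of this section is the following result.

\begin{thm}\label{thm:weights}
The set $\cT_A$ contains every element $t_0+t_1+t_2+t_3$ such that $t_0\in A_0$ and
\[
t_i\in\ve_i[n_i]+\fp_iA_i\quad\text{for some } n_i\in\bZ,\qquad i=1,2,3 .
\]
\end{thm}

\subsection{Translations}

\begin{lem}\label{lem:transl}
Let $m\in\{b,b',c\}$. If $m\notin\fn$, then $(m-1)A_\fn\subset\cT_A$.
\end{lem}

\begin{proof}
Some positive power $\ve$ of $m$ is idempotent in $A$. The ring $\ve A$ is the product of the local factors in which $m$ is a unit. The set $X=\cT_A\cap\ve A$ contains $0$. By Lemma~\ref{lem:stack} and Proposition~\ref{prop:mult} it is preserved by the maps
\[
S(t)=\ve\cdot([1]\circ t)=\ve+xt,\qquad M(t)=mt .
\]
These are permutations of the finite set $\ve A$, so $X$ is preserved by the group they generate. One computes
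\[
MSM^{-1}S^{-1}(t)=t+(m-1)\ve .
\]
Conjugating by $S^n$ gives the translation by $x^n(m-1)\ve$. Thus $X$ is invariant under translation by any element of $(m-1)\ve\,\bZ[x^{\pm1}]$.

We also have $bX\subset X$. Alternating translations with multiplication by $b$, we see that $X$ contains
\[
(m-1)\ve\,\bigl(s_0+b(s_1+b(s_2+\cdots+b\,s_k))\bigr)
\]
for all $s_0,\dots,s_k\in\bZ[x^{\pm1}]$. Since $R=\bZ[x^{\pm1}][b]$, we get $(m-1)\ve A\subset X$.
\end{proof}

\begin{lem}\label{lem:A0}
We have $A_0\subset\cT_A$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:transl} it suffices to find, for each factor $A_\fn$ of $A_0$, an $m\in\{b,b',c\}$ with $m(m-1)\notin\fn$.

Suppose that $1+y\notin\fn$. Then neither $b-1$ nor $b'-1$ lies in $\fn$. As $\fq\not\subset\fn$, one of $b$, $b'$ will do.

Suppose that $1+y\in\fn$. Then $c\equiv1+x+x^2$ and $c-1\equiv x(1+x)$ modulo $\fn$. As $\fn$ contains neither $\fp_3$ nor $\fp_2$, we can take $m=c$.
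\end{proof}

\subsection{Twists supported on one factor}

\begin{lem}\label{lem:twists}
For $i=1,2,3$ and $n\in\bZ$ we have $\ve_i[n]\in\cT_A$.
\end{lem}

\begin{proof}
The element $b$ is nilpotent in $A_1$ and a unit in $A_2$ and $A_3$. The element $c$ is nilpotent in $A_3$ and a unit in $A_2$. It is also a unit in $A_1$. Indeed, modulo a maximal ideal containing $\fq$ we have $(x,y)=(1,0)$ or $(x,y)=(-1,-2)$, and in both cases $c=1$.

Multiply $[n]$ by the idempotent power of $b$, by the idempotent power of $c$, or by $1$. Each time we obtain an element of $\cT_A$ of the form $\eta[n]$ with $\eta$ idempotent. Since $1+(x-1)\eta[n]$ is a unit, Lemma~\ref{lem:A0} allows us to cancel the $A_0$-component of $\eta[n]$ by composing with an element of $A_0$. Hence $\cT_A$ contains
\[
(\ve_2+\ve_3)[n],\qquad(\ve_1+\ve_2)[n],\qquad(\ve_1+\ve_2+\ve_3)[n].
\]
The triples $(n_1,n_2,n_3)$ with $\sum_i\ve_i[n_i]\in\cT_A$ form a submonoid of $\bZ^3$, by Lemma~\ref{lem:stack}. It contains $\pm(0,1,1)$, $\pm(1,1,0)$ and $\pm(1,1,1)$, so it is all of $\bZ^3$.
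\end{proof}

\subsection{Nilpotent ideals}

\begin{lem}\label{lem:filtration}
Let $\fj\subset A$ be a nilpotent ideal. Suppose that for every $k\geq1$ the abelian group $\fj^k/\fj^{k+1}$ is generated by classes of elements of $\cT_A\cap\fj^k$. Then $\fj\subset\cT_A$.
\end{lem}

\begin{proof}
For $t\in\fj$ and $s\in\fj^k$ we have $t\circ s\equiv t+s \bmod\fj^{k+1}$. As $\fj^k/\fj^{k+1}$ is finite, it follows that each of its elements is represented in $\cT_A\cap\fj^k$. Let $r\in\fj$. If $t\in\cT_A$ is congruent to $r$ modulo $\fj^k$, choose $s\in\cT_A\cap\fj^k$ congruent to $r-t$ modulo $\fj^{k+1}$. Then $t\circ s\equiv r\bmod\fj^{k+1}$. Starting from $t=0$, we reach $r$ after finitely many steps.
\end{proof}

\begin{lem}\label{lem:ideals}
The set $\cT_A$ contains $\fq A_1$, $\fp_2A_2$ and $\fp_3A_3$.
\end{lem}

\begin{proof}
These three ideals are nilpotent, and we check the hypothesis of Lemma~\ref{lem:filtration} for each of them.

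Let $\fj=\fq A_1$. By~\eqref{eq:q}, the group $R/\fq$ is generated by $[1]=1$ and $[2]=1+x$. So $\fj^k/\fj^{k+1}$ is generated by the elements $b^{l}(b')^{k-l}\ve_1[n]$, with $0\leq l\leq k$ and $n\in\{1,2\}$. These lie in $\cT_A$ by Lemma~\ref{lem:twists} and Proposition~\ref{prop:mult}.

Let $\fj=\fp_2A_2$. The elements $b$, $c$ and $y$ are units in $A_2$. Lemma~\ref{lem:transl} for $m=b$ and $m=c$ shows that $\cT_A$ contains $(1+y)A_2$ and $(1+x)A_2$. This suffices, because $\fj^k=(1+y)\fj^{k-1}+(1+x)\fj^{k-1}$, where $\fj^0$ stands for $A_2$.

Let $\fj=\fp_3A_3$. Since $\fp_3=(c,1+y)$, we have $\fj^k=c^kA_3+(1+y)\fj^{k-1}$, where $\fj^0$ stands for $A_3$. The second summand lies in $\cT_A$ by Lemma~\ref{lem:transl} for $m=b$. The group $R/\fp_3=\bZ[\omega]$ is generated by $[1]$ and $[2]$. So, modulo $\fj^{k+1}$, the first summand is generated by $c^k\ve_3[1]$ and $c^k\ve_3[2]$, which lie in $\cT_A$.
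\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
It is enough to show that each $t_i$ lies in $\cT_A$. For $i=0$ this is Lemma~\ref{lem:A0}. For $i\geq1$ and $r\in A_i$ we have
\[
\ve_i[n]\circ r=\ve_i[n]+x^nr .
\]
By Lemmas~\ref{lem:twists} and~\ref{lem:ideals}, the set $\cT_A$ therefore contains $\ve_i[n]+\fp_iA_i$ for $i=2,3$, and also $\ve_1[n]+\fq A_1$. Finally, \eqref{eq:q} gives $\fp_1=\bZ(1+x)+\fq$, and $[n]+k(1+x)\equiv[n+2k]\bmod\fq$. Hence every element of $\ve_1[n]+\fp_1A_1$ lies in $\ve_1[n']+\fq A_1$ for some $n'$.
\end{proof}

\section{Realization}\label{sec:real}

\subsection{Knots of unknotting number one}

Let $f$ be admissible. Define $t_+,t_-\in R$ by
\[
f=1+xD\,t_+=1-D\,t_- .
\]

\begin{lem}\label{lem:values}
The elements $t_+$ and $t_-$ have the following properties.
\begin{enumerate}
\item Both are congruent to $[0]$ or $[1]$ modulo $\fp_1$.
\item If $d_2(f)\leq1$, both are congruent to $[0]$ or $[1]$ modulo $\fp_2$.
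\item If $d_3(f)\leq 1$, at least one of them is congruent to $[0]$, $[1]$ or $[2]$ modulo $\fp_3$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $f\equiv1-2t_\pm \bmod\fp_1$ and $f\equiv1-3t_\pm\bmod\fp_2$, which gives (1) and (2). Modulo $\fp_3$ we have $f\equiv1+2\omega t_+\equiv1-2t_-$. The values $1$, $1+2\omega$ and $-1$ of $f$ correspond to $t_+=0$, $1$ and $1+\omega$. The remaining value $-1-2\omega$ corresponds to $t_-=1+\omega$.
\end{proof}

\begin{thm}\label{thm:A}
An element $f\in R$ is congruent modulo every ideal of finite index to the polynomial of a knot of unknotting number at most one if and only if it is admissible with $d_2(f)\leq1$ and $d_3(f)\leq1$.
\end{thm}

\begin{proof}
Suppose that the congruences can be solved. By Lemma~\ref{lem:nec}, $f$ is admissible, and for $i=2,3$ the integer $d_i(f)$ equals $d_i(P(K))$ for some knot $K$ of unknotting number at most one. Wendt's inequality gives $d_i(f)\leq1$.

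Conversely, let $f$ be admissible with $d_2(f),d_3(f)\leq 1$. By Lemma~\ref{lem:values} there is a sign for which $t_\pm$ is congruent to some $[n_i]$ modulo $\fp_i$ for each $i=1,2,3$. By Theorem~\ref{thm:weights}, for any $\fa$ of finite index there is an unknotted tangle $\tau$ whose weight is congruent to $t_\pm$ modulo $\fa$. By~\eqref{eq:Kpm} we have $P(K_\pm(\tau))\equiv f\bmod\fa$.
\end{proof}

\subsection{Arbitrary knots}

We keep the notation of Section~\ref{sec:weights}. We first show that the factors $A_i$ can be treated one at a time.

\begin{lem}\label{lem:localize}
For every knot $K$ and $i\in\{2,3\}$ there is a knot $K'$ whose polynomial has image $\ve_iP(K)+(1-\ve_i)$ in $A$.
\end{lem}

\begin{proof}
Choose disjoint sites of $K$ and signs $n_1,\dots,n_r\in\{\pm1\}$ such that inserting $\sigma^{n_j}$ in the $j$-th site, for all $j$, gives the unknot. By Theorem~\ref{thm:weights} there are unknotted tangles $\tau_j$ whose weights have image $(1-\ve_i)[n_j]$ in $A$. Let $K'$ be the result of inserting these tangles instead.

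By~\eqref{eq:multi}, the image of $P(K')$ in any factor of $A$ depends only on the images of the weights in that factor. In $A_i$ the weights vanish, so we obtain $P(K)$. In the other factors they are the weights of the tangles $\sigma^{n_j}$, so we obtain $1$.
\end{proof}

\begin{thm}\label{thm:B}
Let $f$ be admissible and let $\fa$ have finite index. Suppose that for each $i\in\{2,3\}$ at least one of the following holds:
\begin{enumerate}
\item[(a)] $d_i(f)\leq1$;
\item[(b)] $\fa\not\subset\fm_i$;
\item[(c)] $f$ is realizable modulo every power of $\fm_i$.
\end{enumerate}
Then $f$ is realizable modulo $\fa$.
\end{thm}

\begin{proof}
We construct knots $J_1$, $J_2$, $J_3$ whose polynomials equal $f$ in $A_0\times A_1$, in $A_2$ and in $A_3$, respectively, and equal $1$ in the remaining factors. Then $J_1\#J_2\#J_3$ is the required knot.

By Lemma~\ref{lem:values} and Theorem~\ref{thm:weights}, the element $(\ve_0+\ve_1)t_+$ is the image of the weight of some unknotted tangle $\tau$. Put $J_1=K_+(\tau)$.

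Let $i\in\{2,3\}$. In case (a), the same two results show that $\ve_it_\pm\in\cT_A$ for one of the signs, and we take for $J_i$ the corresponding knot $K_\pm(\tau)$.

In cases (b) and (c) we first find a knot $K$ such that
\begin{itemize}
\item $P(K)\equiv f\bmod\fp_i$, and
\item $P(K)=f$ in the local factor $A_{\fm_i}$, if $A$ has such a factor.
\end{itemize}
In case (b) there is no such factor. By~\eqref{eq:Kpm}, the trefoil $K_+(\sigma)$ has the values $-2$ at $\fp_2$ and $1+2\omega=\sqrt{-3}$ at $\fp_3$, and the figure-eight knot has the value $-1$ at $\fp_3$. So a connected sum of copies of these two knots will do. In case (c) we take $K$ with $P(K)\equiv f\bmod\fm_i^k$, where $k>d_i(f)$ is so large that $\fm_i^k$ vanishes in $A_{\fm_i}$, and we apply Lemma~\ref{lem:nec}(2).

The ideal $\fp_i$ is prime and does not contain $D$, so $f-P(K)=Dg$ with $g\in\fp_i$. Modulo $\fp_2$ the polynomial $P(K)$ is a power of $-2$, and modulo $\fp_3$ it is a power of $\sqrt{-3}$ up to sign. Hence $P(K)$ is a unit in every local factor of $A_i$ other than $A_{\fm_i}$. Define $r\in\fp_iA_i$ to be $0$ in $A_{\fm_i}$ and $g/(xP(K))$ in the other local factors of $A_i$. Then
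\[
P(K)\,(1+xD\,r)=f\quad\text{in } A_i .
\]
By Theorem~\ref{thm:weights} there is an unknotted tangle $\tau$ whose weight has image $r$. With $K'$ as in Lemma~\ref{lem:localize}, we put $J_i=K'\#K_+(\tau)$.
\end{proof}

Together with Lemma~\ref{lem:nec}(1), this proves all the assertions of Theorem B except the claim that the local conditions can fail.

\subsection{The two exceptional ideals}

\begin{prop}\label{prop:example}
The polynomial
\[
f=(1+xD)^2+D\,(y+1)(y+2)
\]
is admissible, with $d_2(f)=d_3(f)=2$. It is realizable neither modulo $\fm_2^3$ nor modulo $\fm_3^3$.
\end{prop}

\begin{proof}
The first summand is the polynomial of a connected sum of two trefoils. The second is divisible by $D$ and vanishes at the three special points. This gives the first assertion. We have $f(1,-4)=-15$ and $f(1,-3)=-2$.

For a knot $K$, the polynomial $P(K)(1,z^2)$ is the Conway polynomial. By Fox's formula~\cite[Chapter 9]{Li}, the group $H_1(\Sigma_2(K);\bZ)$ has order $|P(K)(1,-4)|$, and the group $H_1(\Sigma_3(K);\bZ)$ has order $P(K)(1,-3)^2$ whenever this number is non-zero.

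Suppose that $P(K)\equiv f\bmod\fm_3^3$. By Lemma~\ref{lem:nec}(2), the space $H_1(\Sigma_2(K);\bF_3)$ has dimension $2$, so $9$ divides $P(K)(1,-4)$. But evaluation at $(1,-4)$ sends $\fm_3$ into $3\bZ$, so $P(K)(1,-4)\equiv-15\bmod27$. This is a contradiction.

Suppose that $P(K)\equiv f\bmod\fm_2^3$. Then $H_1(\Sigma_3(K);\bF_2)$ has dimension $4$, so $4$ divides $P(K)(1,-3)$. But evaluation at $(1,-3)$ sends $\fm_2$ into $2\bZ$, so $P(K)(1,-3)\equiv-2\bmod 8$. This is again a contradiction.
\end{proof}

\end{document}
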